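# The Welfare Cost of Group Strategyproofness in Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

The VCG auction maximizes welfare and gives no single bidder a reason to lie, but two bidders can profit by agreeing not to compete. *Weak group strategyproofness* (WGSP) rules this out: no coalition can misreport so that each of its members strictly gains. Ron and Schoepflin asked how much welfare WGSP mechanisms can guarantee, in particular for additive bidders. We answer this question for deterministic mechanisms. With $n$ bidders and $m$ items, we prove the following.

- *What does resisting collusion cost?* For $n\ge m$ additive bidders, every WGSP mechanism has approximation ratio at least $\sqrt m$, regardless of its running time. A simple auction achieves $\lceil\sqrt m\rceil$, even for subadditive bidders. To our knowledge, no lower bound growing with $m$ was known.
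- *Do fewer bidders or smaller coalitions help?* Very little. For every $n$, resisting coalitions of two already forces a ratio of $\Omega(\min\{n,\sqrt{m/\log m}\})$.
- *What if items are complements?* Then the optimal ratio is exactly $\min\{n,m\}$.

The proofs adapt the threshold argument that Chung and Shi used for transaction fee mechanisms.

## 1 Introduction

Suppose two items are sold in separate second-price auctions. Alice values the first at $10$ and the second at $9$, and Bob has the opposite values. If they bid truthfully, each wins one item and pays $9$. If each bids only on the preferred item, they win the same items for free. No money passes between them, so the agreement needs no side contract.

A mechanism is *weakly group strategyproof* (WGSP) if no joint misreport strictly benefits every member of a coalition. This is a mild form of collusion resistance, since it ignores side payments and deviations in which some member is indifferent.

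**What is known.** There are two main sources of WGSP auctions for multiple items. The first is the minimum-price Walrasian rule, which is WGSP and optimal when each bidder wants at most one item [DG85]. The second is obvious strategyproofness (OSP), which implies WGSP [Li17]. However, Ron [Ron24] showed that deterministic OSP mechanisms cannot beat the ratio $\min\{n,m\}$ of selling all items as one bundle, for either additive or unit-demand bidders.

The unit-demand case shows that lower bounds for OSP do not transfer to WGSP, since there the two optimal ratios are $\min\{n,m\}$ and $1$. Having made this observation, Ron and Schoepflin [RS25, Appendix C] left the power of WGSP in other auction settings open, and singled out the following case.

**Open question 1:** *What fraction of the optimal welfare can a WGSP mechanism guarantee for additive bidders?*

It is also natural to ask how robust the answer is.

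**Open question 2:** *How does the answer depend on the number of bidders, the size of coalitions, and the class of valuations?*

### 1.1 Our Results and Contributions

All mechanisms below are deterministic, individually rational, and never pay the bidders, as in [Ron24]. We write $c$-WGSP when only coalitions of at most $c$ bidders are considered. Our lower bounds make no assumption on computation, anonymity, or continuity.

#### 1.1.1 The Optimal Ratio Is $\sqrt m$

**Theorem 1.1 (Main theorem).**

1. *Every $3$-WGSP mechanism for additive bidders has approximation ratio at least $\sqrt{\min\{n,m\}}$.*
2. *There is a polynomial-time WGSP mechanism for subadditive bidders with ratio at most $\min\{n,\lceil\sqrt m\rceil\}$.*

Thus, for $n\ge m$, the optimal ratio lies between $\sqrt m$ and $\lceil\sqrt m\rceil$, and is exactly $\sqrt m$ when $m$ is a square. This holds for every class between additive and subadditive, including gross substitutes, submodular and XOS valuations.

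For $n\ge m$ additive bidders, the picture is now as follows.

| Requirement | Ratio | Source |
|---|---|---|
| Strategyproof | $1$ | VCG |
| **Deterministic WGSP** | **between $\sqrt m$ and $\lceil\sqrt m\rceil$** | **this paper** |
| Deterministic OSP | $m$ | [Ron24] |
| Distribution over OSP (hence WGSP) mechanisms | at most $4$ | [RS25] |

The main contribution is the lower bound, which follows from a structural result. Call a bidder a *winner* if its utility is strictly positive.

**Theorem 1.2 (Few winners).** *A $3$-WGSP mechanism for additive bidders with ratio $\alpha$ has at most $\alpha$ winners at every profile.*

#### 1.1.2 Fewer Bidders, Smaller Coalitions, and Complements

**Theorem 1.3 (Fewer bidders).** *Consider $n$ additive bidders and $m\ge2$ items.*

1. *Every $2$-WGSP mechanism has ratio $\Omega(\min\{n,\sqrt{m/\log m}\})$.*
2. *For fixed $\delta>0$ and $n\ge m^{1/2+\delta}$, every $3$-WGSP mechanism has ratio $\Omega_\delta(\sqrt m)$.*

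So the optimal WGSP ratio is $\Theta(\min\{n,\sqrt m\})$ whenever $n\le\sqrt{m/\log m}$ or $n\ge m^{1/2+\delta}$. In the window between these ranges, we determine it only up to a factor $O(\sqrt{\log m})$.

**Corollary 1.4 (Complements).** *If the domain contains all additive valuations and all valuations that are single-minded for a pair of items, then every $2$-WGSP mechanism has ratio at least $\min\{n,m\}$. A second-price auction for the grand bundle attains this ratio for all monotone valuations.*

## 2 Technical Roadmap

### 2.1 The Threshold Argument

Our starting point is the proof by Chung and Shi [CS23] that a truthful, collusion-proof fee mechanism pays the miner nothing. They place a user next to its threshold price. Crossing the threshold costs the user almost nothing, so any jump in the miner's revenue would be a profit for their coalition. They then change the bids one at a time, carrying this invariance to a profile where the conclusion is evident.

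That proof uses side payments and one-dimensional values, and we have neither. We instead place a bidder just above its threshold *for an item that its partner holds*. The bidder takes the item but gains almost nothing from it, while the partner loses a lot. If the bidder has also lost access to its old bundle, both strictly prefer the old outcome.

This gives a *protection lemma*: a bidder that concentrates its value on an item it already holds cannot make anyone else's bundle more expensive. As in [CS23], we can then simplify a profile one bidder at a time.

### 2.2 Why There Are Few Winners

Suppose there are $k$ winners. By the protection lemma, we may assume that each winner $i$ wants a single item $a_i$. If bidder $1$ had an enormous value for each of $a_1,\dots,a_k$, it would have to receive at least $k/\alpha$ of them. We show that it cannot buy even two, so $k\le\alpha$.

A coalition of two rules out buying $\{a_1,a_2\}$. The harder case is $\{a_2,a_3\}$. If this pair is available, we can arrange that bidder $1$ buys it whenever it is outbid on $a_1$. Then bidder $2$, by bidding on $a_1$, causes bidder $3$ to lose its item, and vice versa. When both bid on $a_1$ and nearly tie, all three bidders would rather return to the original profile.

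Finally, if $m$ bidders want distinct items about equally, then $m/\alpha$ of them must win. Hence $m/\alpha\le\alpha$.

With fewer bidders, each must want many items. There we show that the winners are confined to disjoint territories that have a short description. Random demand sets overlap little with any such family of territories.

### 2.3 Additional Related Work

**Collusion.** With side payments, collusion resistance leaves little beyond posted prices [Sch00, GH05]. Without them, Gkatzelis, Markakis and Roughgarden [GMR17] showed that WGSP precludes exact optimality in multi-unit auctions with decreasing marginal values. In binary single-parameter settings, the standard WGSP mechanisms are clock auctions, whose welfare is studied in [DGR17, A+26]. Our protection lemma is a one-sided relative of non-bossiness [SS81].

**Bundling.** Our upper bound combines known ingredients. Shinozaki and Serizawa [ShS25] study rules that fix a partition of the items and sell its parts at minimum Walrasian prices. The incentive proof is the classical one for unit-demand markets [DG85]. The $\sqrt m$ tradeoff between large and small bundles appears in [DNS05]. Counting arguments against a restricted range, which we use in Section 6, are familiar from maximal-in-range mechanisms [DN07].

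## 3 Definitions

There are $n$ bidders and a set $M$ of $m$ items. Each bidder has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is *subadditive* if $v_i(Y\cup Z)\le v_i(Y)+v_i(Z)$ for all $Y,Z$, and *additive* if $v_i(Z)=\sum_{e\in Z}v_i(e)$ for all $Z$.

We identify additive valuations with vectors in $\mathbb R_{\ge0}^M$. We write $\mathbf 1_Z$ for the indicator vector of $Z$, and $\mathbf 1_a$ for $\mathbf 1_{\{a\}}$.

A *mechanism* maps each profile $v$ to disjoint bundles $X_i(v)$ and payments $p_i(v)$ with
$$0\le p_i(v)\le v_i(X_i(v)).$$
Items may remain unsold. The truthful utility of bidder $i$ is $U_i(v)=v_i(X_i(v))-p_i(v)$. The mechanism has *ratio* $\alpha\ge1$ if $\sum_i v_i(X_i(v))\ge \mathrm{OPT}(v)/\alpha$ for all $v$, where $\mathrm{OPT}(v)$ is the optimal welfare.

**Definition 1 ($c$-WGSP).** A mechanism is $c$-WGSP if, for every nonempty set $S$ of at most $c$ bidders and all profiles $v,u$ that agree outside $S$, some $i\in S$ satisfies
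$$U_i(v)\ge v_i(X_i(u))-p_i(u).$$
It is WGSP if it is $n$-WGSP.

The case $c=1$ is ordinary strategyproofness.

**Remark.** Lower bounds pass to larger domains and to more bidders: restrict the reports to the smaller domain, and fix the extra bidders' valuations at zero.

## 4 Impossibility Results

Throughout this section and Section 6, bidders are additive and the mechanism is $2$-WGSP with finite ratio $\alpha$. We say explicitly when we need $3$-WGSP.

### 4.1 Preliminary: Menus and Thresholds

Define bidder $i$'s *price* for a bundle $Z$ by
$$P_i(Z\mid v_{-i})=\inf\{p_i(v_i',v_{-i}) : X_i(v_i',v_{-i})\supseteq Z\}.$$
Call $Z$ *available* to $i$ if this price is finite. Prices are nonnegative and monotone in $Z$, and the empty bundle has price $0$. Strategyproofness gives the usual taxation principle:
$$U_i(v)=\max_{Z\subseteq M}\big[v_i(Z)-P_i(Z\mid v_{-i})\big].\tag{1}$$
The maximum is attained at $X_i(v)$, whose price is $p_i(v)$.

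**Fact 4.1.**

(a) *If $v_i(a)$ exceeds $\alpha$ times the sum of all other entries of the profile $v$, then $i$ receives $a$.*

(b) *For every $v_{-i}$ and nonempty $T\subseteq M$, some $Z\subseteq T$ with $|Z|\ge|T|/\alpha$ is available to $i$. In particular, every single item is available.*

*Proof.* In (a), any other outcome has welfare less than $v_i(a)/\alpha$. For (b), let $i$ report $y\mathbf 1_T$, and let $B$ be the sum of the entries of $v_{-i}$. Then $y|X_i\cap T|+B\ge y|T|/\alpha$. Since $|X_i\cap T|$ is an integer, it is at least $|T|/\alpha$ for large $y$. ∎

**Lemma 4.2 (Threshold bidder).** *Fix $v_{-i}$, a valuation $w$, an item $b$, and $\epsilon>0$. There is $t>0$ such that bidder $i$, with valuation $w+t\mathbf 1_b$, receives $b$ and has utility exactly $U_i(w,v_{-i})+\epsilon$.*

*Proof.* By (1), the utility is continuous in $t$. It tends to infinity because $b$ is available, so it takes the stated value at some $t>0$. A bundle without $b$ yields at most $U_i(w,v_{-i})$, so the bundle received contains $b$. ∎

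We also need to avoid ties. Let $\mathcal L$ be a finite set of valuations, and let $u$ be a profile in which $u_i$ has support $D_i$. Call $u$ *$\mathcal L$-generic* if the following holds for every $i$ and every $v_{-i}$ with $v_j\in\{u_j\}\cup\mathcal L$ for all $j\neq i$: the function $u_i(Z)-P_i(Z\mid v_{-i})$ has a unique maximizer among the sets $Z\subseteq D_i$. That maximizer is then $X_i(u_i,v_{-i})\cap D_i$.

**Fact 4.3.** *Fix the supports $D_i$, and draw the nonzero entries of $u$ independently and uniformly from a finite set $\Lambda$ of positive reals. If $|\Lambda|$ is large enough in terms of $n$, $m$ and $|\mathcal L|$, then $u$ is $\mathcal L$-generic with probability at least $3/4$.*

*Proof.* Fix $i$ and condition on $u_{-i}$. There are at most $(|\mathcal L|+1)^n4^m$ choices of $v_{-i}$ and of two distinct available sets in $D_i$. Pick an item in exactly one of the two sets. Given the other entries, at most one value for this item produces a tie. By a union bound, the failure probability is at most $n(|\mathcal L|+1)^n4^m/|\Lambda|$. ∎

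### 4.2 The Protection Lemma

**Lemma 4.4 (Protection).** *Let $u$ be a profile and $b\in X_j(u)$. Suppose that the valuation $v_j$ satisfies*
$$v_j(b)>p_j(u)+v_j(M\setminus X_j(u)).\tag{2}$$
*Then, for every $i\ne j$,*
$$P_i(X_i(u)\mid v_j,u_{-ij})\le p_i(u).$$
*In particular, replacing $u_j$ by $v_j$ does not decrease any other bidder's utility.*

*Proof.* Let $Z=X_i(u)$ and $\pi=p_i(u)$. Suppose that the price of $Z$ against $(v_j,u_{-ij})$ exceeds $\pi$. Take $L>\pi$ and $w=L\mathbf 1_Z$. Every bundle either misses an item of $Z$ or costs more than $\pi$, so
$$U_i(w,v_j,u_{-ij})<L|Z|-\pi.$$
By Lemma 4.2, there is $v_i=w+t\mathbf 1_b$ such that, at $v=(v_i,v_j,u_{-ij})$, bidder $i$ receives $b$ and still has
$$U_i(v)<L|Z|-\pi\le v_i(X_i(u))-p_i(u).$$
Bidder $j$ does not receive $b$ at $v$. Hence
$$U_j(v)\le v_j(M\setminus\{b\})<v_j(X_j(u))-p_j(u),$$
where the last inequality is a rearrangement of (2). When the true profile is $v$, both bidders strictly gain by reporting as in $u$. This violates $2$-WGSP. ∎

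Call a profile $u$ *simple for $S$* if every $i\in S$ is a winner and has a valuation of the form $u_i=\theta_i\mathbf 1_{a_i}$. Each $i\in S$ then receives $a_i$, so these items are distinct. We write $\pi_i=p_i(u)$, and note that $\pi_i<\theta_i$. Bidders outside $S$ may have arbitrary valuations.

**Lemma 4.5.** *If $S$ is the set of winners at some profile, then some profile is simple for $S$.*

*Proof.* Process the bidders $j\in S$ one at a time. At the current profile $u$, bidder $j$ is a winner, so it holds some item $a_j$. Replace its valuation by $(p_j(u)+1)\mathbf 1_{a_j}$. Its own prices are unchanged, so its utility is at least $1$. Condition (2) holds, so all other winners remain winners. ∎

### 4.3 3-WGSP + Ratio $\alpha$ $\Longrightarrow$ At Most $\alpha$ Winners

Fix a profile $u$ that is simple for $S$.

**Lemma 4.6.** *Let $i,j\in S$ be distinct, and suppose that $j$ does not receive $a_j$ at $(v_i,u_{-i})$. Then there is $v_j$ such that, at $v=(v_i,v_j,u_{-ij})$, bidder $j$ receives $a_i$ and*
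$$U_i(v)\ge v_i(a_i)-\pi_i.$$

*Proof.* Bidder $j$ has utility $0$ at $(v_i,u_{-i})$. By Lemma 4.2, there is $v_j=u_j+t\mathbf 1_{a_i}$ with which $j$ receives $a_i$ and has utility less than $\theta_j-\pi_j$. So $j$ would strictly gain if both bidders reported as in $u$. By $2$-WGSP, bidder $i$ would not, which gives the inequality. ∎

**Lemma 4.7.** *For distinct $i,j\in S$, the pair $\{a_i,a_j\}$ is not available to $i$ against $u_{-i}$.*

*Proof.* Otherwise, take $y$ larger than both the price of the pair and $\pi_i$, and let
$$v_i=2y\mathbf 1_{a_i}+y\mathbf 1_{a_j}.$$
At $(v_i,u_{-i})$, bidder $i$ has utility more than $2y$, so it receives both items. Lemma 4.6 then gives a profile at which $i$ does not receive $a_i$, yet has utility at least $2y-\pi_i>y$. But its value for any bundle without $a_i$ is at most $y$. ∎

The next lemma is the only place where a coalition of three is used.

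**Lemma 4.8.** *Suppose the mechanism is $3$-WGSP. For distinct $i,j,l\in S$, the pair $\{a_j,a_l\}$ is not available to $i$ against $u_{-i}$.*

*Proof.* Name the bidders $1,2,3$, and suppose that $Z=\{a_2,a_3\}$ is available to bidder $1$. All other bidders report as in $u$ throughout, and we omit them from the notation.

*Step 1: bidder 1 can hold $Z$ while either of the other two holds $a_1$.* Take $y>\max\{P_1(Z\mid u_{-1}),\pi_1\}$, and let
$$v_1=3y\mathbf 1_{a_1}+2y\mathbf 1_Z.$$
At $(v_1,u_2,u_3)$, bidder $1$ has utility more than $3y$, so it receives at least two of $a_1,a_2,a_3$. By Lemma 4.7, these must be $a_2$ and $a_3$.

Lemma 4.6 now gives a profile $u'=(v_1,v_2,u_3)$ at which bidder $2$ receives $a_1$ and bidder $1$ has utility at least $3y-\pi_1>2y$. So bidder $1$ receives all of $Z$ at $u'$. Symmetrically, there is a profile $u''=(v_1,u_2,v_3)$ at which bidder $3$ receives $a_1$ and bidder $1$ receives all of $Z$.

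*Step 2: each of bidders 2 and 3 can shut out the other.* Take $L>\max\{\pi_1,p_1(u'),p_1(u'')\}$, and define
$$v_1^*=3L\mathbf 1_{a_1}+L\mathbf 1_Z,\qquad u_2^t=u_2+t\mathbf 1_{a_1},\qquad u_3^t=u_3+t\mathbf 1_{a_1}.$$
Let $B$ be the sum of all entries of $(v_1^*,u_{-1})$, and let
$$H_0=\max\{\alpha B,\ \theta_2+p_2(u'),\ \theta_3+p_3(u'')\}.$$
We claim that, for every $t>H_0$,
$$U_3(v_1^*,u_2^t,u_3)=0\qquad\text{and}\qquad U_2(v_1^*,u_2,u_3^t)=0.\tag{3}$$

To prove the first equality, apply Lemma 4.4 at $u'$, with bidder $2$ switching to $u_2^t$ and $b=a_1$. Condition (2) holds because $t>p_2(u')+\theta_2$. Hence
$$P_1(Z\mid u_2^t,u_3)\le p_1(u')<L.$$
So bidder $1$ has utility more than $L$ at $(v_1^*,u_2^t,u_3)$. By Fact 4.1(a), item $a_1$ goes to bidder $2$. Bidder $1$ must therefore receive all of $Z$, which leaves bidder $3$ with utility $0$. The second equality follows in the same way from $u''$.

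*Step 3: a profitable deviation.* Fix $H>\alpha(B+H_0)$. By (3), we have $U_2(v_1^*,u_2,u_3^H)=0$. By Lemma 4.2, there is $t$ such that, at
$$v=(v_1^*,u_2^t,u_3^H),$$
bidder $2$ receives $a_1$ and $U_2(v)<\theta_2-\pi_2$. Since bidder $3$ does not receive $a_1$, Fact 4.1(a) gives $H\le\alpha(B+t)$. Thus $t>H_0$.

Let the true profile be $v$, and compare its outcome with the outcome at $u$.

- Bidder $1$ does not receive $a_1$ at $v$, so $U_1(v)\le2L<3L-\pi_1$.
- Bidder $2$ has $U_2(v)<\theta_2-\pi_2$, by the choice of $t$.
- Bidder $3$ receives a bundle without $a_1$, on which $u_3^H$ and $u_3$ agree. By (1) and (3), $U_3(v)\le U_3(v_1^*,u_2^t,u_3)=0<\theta_3-\pi_3$.

By reporting as in $u$, the three bidders obtain utilities at least $3L-\pi_1$, $\theta_2-\pi_2$ and $\theta_3-\pi_3$, respectively. All three strictly gain, which violates $3$-WGSP. ∎

**Proof of Theorem 1.2.** Let $S\neq\emptyset$ be the set of winners at some profile. By Lemma 4.5, some profile $u$ is simple for $S$. Fix $i\in S$, and let $T=\{a_j:j\in S\}$. By Lemmas 4.7 and 4.8, no two-element subset of $T$ is available to $i$. Fact 4.1(b) then gives $1\ge|T|/\alpha=|S|/\alpha$. ∎

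### 4.4 Few Winners $\Longrightarrow$ Low Welfare

**Proof of Theorem 1.1, part 1.** Let $r=\min\{n,m\}$ and $\epsilon>0$. Give each of $r$ bidders a value in $[1,1+\epsilon]$ for its own distinct item, and set all other values to zero. By Fact 4.3, we may choose this profile to be $\emptyset$-generic. Then every bidder that receives its own item is a winner.

By Theorem 1.2, the welfare is at most $(1+\epsilon)\alpha$, whereas the optimum is at least $r$. Hence $(1+\epsilon)\alpha^2\ge r$. Letting $\epsilon\to0$ completes the proof. ∎

**Proof of Corollary 1.4.** Restrict the mechanism to additive reports, and take the same profile $u$. Suppose that there are two winners $i$ and $j$.

If $i$ were single-minded for $\{a_i,a_j\}$ with a large enough value, the finite ratio would force it to receive the pair, at some payment $q$. An additive bidder with value more than $q$ for each of the two items could make this report. By strategyproofness, it must also receive both items when it reports truthfully. So the pair is available, contradicting Lemma 4.7.

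Thus there is at most one winner, and $(1+\epsilon)\alpha\ge r$ for every $\epsilon>0$.

Conversely, at most $r$ bidders receive nonempty bundles in any allocation. So $\max_i v_i(M)\ge\mathrm{OPT}/r$ for monotone valuations. The grand-bundle auction is WGSP by Lemma 5.1 below. ∎

## 5 A Matching Mechanism

Fix a partition of $M$ into *lots*. An *equilibrium* consists of nonnegative lot prices and a matching of bidders to lots, subject to two conditions. Unmatched lots have price $0$. Each bidder gets a best option at these prices, where the options are to buy one lot or to buy nothing.

Equilibria exist, and their matchings maximize $\sum v_i(B)$ over all matchings of bidders $i$ to lots $B$. Their prices are the lot variables in optimal dual solutions of the assignment linear program [SS71].

> **The lot auction**
>
> **Parameter:** a partition of the items into lots, fixed in advance.
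>
> - *Allocation rule.* Compute an equilibrium of minimum total price, breaking ties by a fixed rule. Give each matched bidder its lot.
> - *Payment rule.* A matched bidder pays the price of its lot. All others pay nothing.

The auction needs only each bidder's value for each lot, and it runs in polynomial time. The following lemma is classical [DG85]; we include a proof for completeness.

**Lemma 5.1.** *The lot auction is WGSP.*

*Proof.* Let $q$ be the truthful prices, and let $q'$ be the prices after a misreport that strictly benefits every member of a coalition. Let $J$ be the set of lots $B$ with $q'_B<q_B$. Every coalition member must receive a lot in $J$ after the misreport, so $J\ne\emptyset$.

Let $A$ be the set of bidders for which some lot in $J$ is a truthful best option at $q$. A bidder in $A$ outside the coalition has all its best options at $q'$ in $J$. So every bidder in $A$ is matched into $J$ after the misreport, and $|A|\le|J|$.

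The lots in $J$ have positive prices under $q$, so the truthful equilibrium matches them to $|J|$ members of $A$. Hence $A$ is exactly the set of bidders that it matches into $J$. Lowering all prices in $J$ by the same small amount therefore preserves this equilibrium. This contradicts the minimality of $q$. ∎

**Proof of Theorem 1.1, part 2.** Let $k=\lceil\sqrt m\rceil$. If $n\le k$, use a single lot, which gives ratio at most $n$. Otherwise, use $k$ lots of at most $k$ items each.

Let $(O_i)$ be an optimal allocation. Join bidder $i$ to lot $B$ if $O_i\cap B\ne\emptyset$, and give this edge weight $v_i(B)$. By subadditivity and monotonicity, the total weight is at least $\mathrm{OPT}$.

Every vertex of this bipartite graph has degree at most $k$. By Kőnig's edge-coloring theorem, its edges split into $k$ matchings. One of them has weight at least $\mathrm{OPT}/k$, and the auction does at least as well. ∎

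## 6 Fewer Bidders and Smaller Coalitions

We now prove Theorem 1.3, under the standing assumptions of Section 4.

### 6.1 No Item Changes Hands

**Lemma 6.1.** *Let $u$ and $u'$ agree outside $\{i,j\}$, where $i\ne j$. Suppose that $i$ receives $a$ at both profiles and $j$ receives $b$ at both. Then $X_i(u)\cap X_j(u')=\emptyset$.*

*Proof.* Suppose that $e$ lies in the intersection. Then $a,b,e$ are distinct. Let $h$ exceed the payments of $i$ and $j$ at both profiles, and set
$$v_i=2h\mathbf 1_a+h\mathbf 1_e,\qquad v_j=2h\mathbf 1_b+h\mathbf 1_e.$$
Apply Lemma 4.4 at $u$, with $j$ switching to $v_j$. The pair $\{a,e\}$ then costs $i$ less than $h$, so $i$ receives $e$ at $(v_i,v_j,u_{-ij})$. Applying the lemma at $u'$, with $i$ switching to $v_i$, shows that $j$ also receives $e$ at this profile. This is impossible. ∎

### 6.2 Freezing Bidders

For $a\in Y\subseteq M$, define the valuations
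$$c(a,Y)=3|Y|\,\mathbf 1_a,\qquad \hat c(a,Y)=3m\,\mathbf 1_Y+3m^2\,\mathbf 1_a.$$
Let $\mathcal L$ be the set of all these valuations. Fix an $\mathcal L$-generic profile $u$ with supports $D_i$ and nonzero entries in $[1,2]$.

A *state* is a set $S$ of *frozen* bidders, together with $a_j\in Y_j\subseteq D_j$ for each $j\in S$. Its profile $z$ has $z_j=c(a_j,Y_j)$ for $j\in S$, and $z_j=u_j$ otherwise. The state is *valid* if
$$P_j(Y_j\mid z_{-j})\le2|Y_j|\qquad\text{for all } j\in S.$$
In a valid state, each frozen bidder $j$ is a winner, receives $a_j$, and pays at most $2|Y_j|$. The state with $S=\emptyset$ is valid.

**Lemma 6.2.** *Consider a valid state and a bidder $l\notin S$ for which $Y_l:=X_l(z)\cap D_l$ is nonempty. Freezing $l$ with this set and any $a_l\in Y_l$ gives a valid state.*

*Proof.* Bidder $l$'s prices do not change, and its price for $Y_l$ is at most $p_l(z)\le u_l(Y_l)\le2|Y_l|$.

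Now fix $j\in S$, and let $\hat z$ be $z$ with $j$'s valuation replaced by $\hat c(a_j,Y_j)$. Each item of $Y_j$ is now worth more to $j$ than the price of all of $Y_j$. So $j$ receives all of $Y_j$ at $\hat z$, and pays at most $2|Y_j|$.

Condition (2), with $b=a_j$, holds for the change from $z$ to $\hat z$, because $3m+3m^2>2m+3m(m-1)$. It also holds for the change from $\hat z$ to $z$, because $3|Y_j|>p_j(\hat z)$. Applying Lemma 4.4 in both directions gives
$$P_l(Y_l\mid\hat z_{-l})\le p_l(z),\qquad U_l(\hat z)\le U_l(z)=u_l(Y_l)-p_l(z).$$
Thus $Y_l$ is a best bundle for $l$ at $\hat z$. By genericity, $X_l(\hat z)\cap D_l=Y_l$, and so $p_l(\hat z)\le2|Y_l|$.

Finally, apply Lemma 4.4 at $\hat z$, with $l$ switching to $c(a_l,Y_l)$. It shows that $j$'s price for $Y_j$ in the new state is at most $p_j(\hat z)\le2|Y_j|$. ∎

The *territory* of a frozen bidder $j$ is
$$T_j=\{e\in M:\{a_j,e\}\text{ is available to } j \text{ against } z_{-j}\}.$$

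**Lemma 6.3.** *In a valid state, $Y_j\subseteq T_j$ for all $j\in S$, and the territories are pairwise disjoint.*

*Proof.* The inclusion holds because $Y_j$ is available. Suppose that $e\in T_i\cap T_j$ with $i\ne j$. Take $y$ larger than both $p_i(z)$ and $i$'s price for $\{a_i,e\}$, and let $i$ switch to $y\mathbf 1_{\{a_i,e\}}+y\mathbf 1_{a_i}$. Then $i$ receives $a_i$ and $e$. Condition (2) holds, so $j$ remains a winner and receives $a_j$.

Symmetrically, if only $j$ switches, then $j$ receives $a_j$ and $e$ while $i$ receives $a_i$. These two profiles contradict Lemma 6.1. ∎

### 6.3 A Random Instance

Let $n\ge2$. Put each item in each $D_i$ independently with probability $1/n$. Draw the nonzero values from a large finite subset of $[1,2]$, so that $u$ is $\mathcal L$-generic with probability at least $3/4$. We need two further estimates. In this subsection, $\mathrm e$ is Euler's number.

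**The optimum is large.** A given item lies in $D_i$ and in no other support with probability at least $1/(\mathrm en)$. By a Chernoff bound, every bidder has at least $m/(2\mathrm en)$ such items, except with probability
$$n\exp\!\big(-m/(8\mathrm en)\big).\tag{4}$$
When this event holds, every state with $|S|\le n/2$ has $\mathrm{OPT}(z)\ge m/(4\mathrm e)>m/11$.

**Territories contain few wanted items.** A *label* $\sigma$ consists of a set $S$ of bidders and a pair $(a_j,y_j)\in M\times\{1,\dots,m\}$ for each $j\in S$. A state has the label given by $y_j=|Y_j|$. The profile $z$, and hence the territories, are determined by $\sigma$ and $u_{-S}$ alone.

Set $N(\sigma)=\sum_{j\in S}|D_j\cap T_j|$ if the territories are pairwise disjoint, and $N(\sigma)=0$ otherwise. Conditioned on $u_{-S}$, this is a sum of at most $m$ independent Bernoulli$(1/n)$ variables. With $\mu=m/n$, the Chernoff bound gives, for $t>\mu$,
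$$\Pr[N(\sigma)\ge t]\le \mathrm e^{-\mu}(\mathrm e\mu/t)^t.\tag{5}$$
By Lemma 6.3, a valid state with label $\sigma$ satisfies $\sum_{j\in S}|Y_j|\le N(\sigma)$. Its frozen bidders therefore contribute at most $3N(\sigma)$ to the welfare at $z$.

**Proof of Theorem 1.3, part 1.** It suffices to prove $\alpha\ge n/231$ when $n\ge2$ and $m\ge50n^2\ln m$. For larger $n$, we fix the surplus bidders at zero. If this leaves fewer than two bidders, the claimed bound is a constant and follows from $\alpha\ge1$.

There are at most $(m^2+1)^n\le m^{3n}$ labels. By (5), each has $N(\sigma)\ge3m/n$ with probability at most $\mathrm e^{-m/n}\le m^{-50n}$. The quantity (4) is at most $nm^{-2n}\le1/8$. So we can fix a generic $u$ for which the bound on the optimum holds and $N(\sigma)<3m/n$ for all labels.

Start from the empty state. While some unfrozen bidder $l$ has $|X_l(z)\cap D_l|>6m/n^2$, freeze it using Lemma 6.2. Since $\sum_{j\in S}|Y_j|<3m/n$ throughout, the process stops with $|S|<n/2$. At that point the welfare is at most
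$$3\cdot\frac{3m}{n}+n\cdot2\cdot\frac{6m}{n^2}=\frac{21m}{n},$$
while the optimum exceeds $m/11$. Hence $\alpha\ge n/231$. ∎

**Proof of Theorem 1.3, part 2.** We may assume that $\delta\le1/4$, that $n=\lceil m^{1/2+\delta}\rceil$, and that $m$ is large. Suppose that $\alpha\le\delta\sqrt m/2$, since otherwise we are done. Frozen bidders are winners, so Theorem 1.2 gives $|S|\le\alpha<n/2$ in every valid state.

There are at most $(nm^2+1)^\alpha\le m^{2\delta\sqrt m}$ labels with $|S|\le\alpha$. By (5), each has $N(\sigma)\ge3\sqrt m$ with probability at most $m^{-3\delta\sqrt m}$. The quantity (4) tends to $0$. So we can fix a generic $u$ for which the bound on the optimum holds and all these labels have $N(\sigma)<3\sqrt m$.

Freeze bidders until no unfrozen bidder receives an item that it values. The welfare is then at most $9\sqrt m$, while the optimum exceeds $m/11$. Hence $\alpha\ge\sqrt m/99$. ∎

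## 7 Conclusion and Open Questions

With at least as many bidders as items, an optimal deterministic group strategyproof auction is, up to rounding, a very simple one. It cuts the items into $\sqrt m$ lots in advance and sells at most one lot to each bidder. Several questions remain.

- Is the optimal ratio $\Theta(\min\{n,\sqrt m\})$ for all $n$? Our bounds leave a gap of at most $O(\sqrt{\log m})$ when $n$ is close to $\sqrt m$.
- Does $2$-WGSP alone force $\Omega(\sqrt m)$ when $n\ge m$? Only Lemma 4.8 uses a third bidder.
- What can distributions over WGSP mechanisms achieve for submodular or subadditive bidders? Our proofs need a finite worst-case ratio, which the individual mechanisms in such a distribution need not have.
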